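# Optimal Inventory Costs When Orders Cross: High Service Levels and Fixed Ordering Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a single-item inventory system with backlogging, Poisson demand of rate $r$, and independent identically distributed lead times, so that orders cross. We prove matching upper and lower bounds on the optimal cost over all policies.

First, we find how the optimal cost grows with the backlog penalty $\theta$. The best base-stock policy pays about $\log\theta/\log\log\theta$ under every lead time distribution. If the lead time distribution function behaves like $t^\alpha$ near zero, the optimal cost is asymptotic to $\log\log\theta/\log(1+\frac1{2\alpha})$. We also obtain the exact asymptotics when it vanishes faster than every power, and we identify all distributions for which base stock is asymptotically optimal.

Second, for a broad class of smooth lead time densities, we determine the optimal cost up to a constant factor, simultaneously for all demand rates $r$, penalties $\theta$ and fixed ordering costs $K$. For exponential lead times it is of order
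$$r^{1/3}+K^{2/5}r^{3/5}+\sqrt{Kr}+\log\log\theta .$$
The service level thus enters through an additive, doubly logarithmic term. The $r^{2/3}$ cost of $(R,q)$ policies can be reduced to $r^{3/5}$, which settles a question of Stolyar and Wang. All upper bounds come from explicit policies.

## 1. Introduction

We study a continuous-review inventory system for one item. Demand is Poisson with rate $r$, and unmet demand waits. Each order is delivered after its own random lead time, and lead times are independent with distribution function $F$. A unit on hand costs $1$ per unit time, a backlogged unit costs $\theta$ per unit time, and placing an order costs $K\ge0$. The objective is the long-run average cost.

When lead times are constant and $K=0$, a Constant Base Stock (CBS) policy is optimal. With independent lead times, a later order can overtake an earlier one, and the state includes the age of every outstanding order. Stolyar and Wang (2022) showed that crossing can be exploited. For exponential lead times, their Generalized Base Stock (GBS) policy costs $o(\sqrt r)$ as $r\to\infty$, while CBS costs $\Theta(\sqrt r)$. They did not prove a lower bound on the optimal cost. They asked about the true growth rate, about other lead time distributions, and about fixed ordering costs.

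Behind these questions is a more basic one: how small can the cost be, as a function of all the parameters? We give two answers.

**Our first main result** (Theorem 1) concerns high service levels, $\theta\to\infty$. The lower tail of $F$ governs the optimal cost. That cost is asymptotic to $\log\log\theta/\log(3/2)$ for exponential lead times, and to a multiple of $\sqrt{\log\theta}$ for lognormal ones. For inverse Gaussian lead times it is asymptotically half the cost of CBS.

**Our second main result** (Theorem 3) is non-asymptotic. For smooth lead time densities, apart from one boundary case, it gives a closed-form expression within a constant factor of the optimal cost for all $r,\theta\ge1$ and $K\ge0$. The constant depends only on $F$.

The key feature of our policies is escalation. The earliest of many simultaneous orders arrives quickly. A large burst of orders leaves a surplus, but the surplus costs little if the burst is rare. Each burst makes the next, deeper shortage much rarer, so a still larger burst becomes affordable there.

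Section 2 reviews related work. Section 3 contains the model, the policies and the results, which are proved in Sections 4 and 5. Section 6 lists what remains open, and Section 7 concludes.

**Basic notation.** We write $x^+=\max(x,0)$, $x^-=(-x)^+$ and $\log^+x=(\log x)^+$. The Laplace transform of $f$ is $\hat f$, and $\mathrm{Poi}(s)$ is a Poisson variable with mean $s$. For a nonnegative process $X$, its *average* is
$$\langle X\rangle=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E X(t)\,dt .$$
The *rate* of a family of events is the upper limit of their expected number in $[0,T]$, divided by $T$. Averages and rates are subadditive, and $\langle X(\cdot+u)\rangle\le\langle X\rangle$ for $u\ge0$. The positive constants $c,C$ may change from line to line.

## 2. Related Work

Base-stock policies are optimal for constant lead times (Karlin and Scarf 1958) and for random lead times without crossing (Kaplan 1970). Much of the work on crossing keeps the classical policies and optimizes their parameters; see Zalkind (1978) and Robinson et al. (2001). Ang et al. (2017) do this for $(R,q)$ policies, whose best cost is of order $r^{2/3}$.

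Other work changes the policy. Benjaafar et al. (2014) study optimal control under exponential lead times, and Disney et al. (2016) damp the response to the inventory position. The closest paper to ours is Stolyar and Wang (2022). From it we take the model and the idea of letting the net inventory determine how much should be in transit.

Wang (2026) combines damping with a weighted inventory position in a periodic-review model, and gives lower bounds and a numerical study. That paper also describes recent work, which we know only through its account, on the optimality gap of base stock, on policies with two base-stock levels, and on policies that re-solve a linear program. We know of no earlier determination of how the optimal cost under crossing depends on $\theta$ or on $K$. A large penalty is usually favorable to base stock. For example, Huh et al. (2009) prove its asymptotic optimality in that regime for lost sales with constant lead times.

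Several ideas in our proofs have precedents elsewhere.

- Using the earliest of several random delays underlies order splitting (Sculli and Wu 1981) and hedged requests (Dean and Barroso 2013).
- Spending heavily on rare events under an average budget produces very small error probabilities in feedback communication (Gallager and Nakiboğlu 2010).
- Our doubly exponential recursion resembles that of Azar et al. (1999).
- Unstable zeros are a classical obstacle in minimum-variance control (Åström 1970).
- Our holding cost estimates use the quadratic drift argument of Kingman (1962).

## 3. Model and main results

### 3.1. Model

An *order* consists of a positive integer number of units and is delivered in one piece. Lead times are independent copies of $L\sim F$, independent of demand, with $F(0)=0$ and $\mathbb EL<\infty$. The controller may randomize and may place several orders at once. It learns a lead time only when it ends, and it cannot cancel orders. A policy includes its initial state: an initial stock, and outstanding orders with a finite expected number of units.

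Let $Y(t)$ be the net inventory, taken right-continuous. Let $N(T)$ be the number of orders and $\mathcal S(T)$ the number of units ordered in $(0,T]$. For $\theta\ge1$, the cost of a policy is
$$\mathcal C=\limsup_{T\to\infty}\frac1T\,\mathbb E\Big[\int_0^T\big(Y^+(t)+\theta Y^-(t)\big)\,dt+KN(T)\Big],$$
and $\mathcal C^*$ is the infimum over policies. Thus $\langle|Y|\rangle\le\mathcal C$ and $\langle Y^-\rangle\le\mathcal C/\theta$.

The model of Stolyar and Wang is the case of $K=0$ and single-unit orders. Our lower bounds allow all order sizes, and for $K=0$ our policies use only single-unit orders. So all results apply to their model.

We use two standard facts. Demands that find the system in a set $E$ of states have rate $r\langle\mathbb I_E\rangle$. Given the history up to time $t$, the residual lead times of the outstanding orders are independent of each other and of future demand.

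### 3.2. Two escalating policies

The first policy adds emergency orders to base stock.

**Escalating Burst (EB) policy.** The parameters are $S$ and $(v_i,d_i,s_i)_{i=1}^M$, with $b=\sum_i d_i<S$. Start with $Y(0)=S$ and nothing outstanding. All orders are for one unit, and each is labeled regular or emergency. Let $Z^{\rm reg}$ and $Z^{\rm em}$ count the outstanding orders of the two kinds.

1. After a demand, place a regular order if $Y+Z^{\rm reg}<S$.
2. A demand that occurs outside an *episode* and leaves $Y\le b$ starts an episode, in stage 1.
3. On entering stage $i$, place $v_i$ emergency orders. If $d_i$ further demands occur within time $s_i$, the last of them starts stage $i+1$, or ends the episode if $i=M$. Otherwise the episode ends when time $s_i$ has elapsed.

The second policy can also offset most of a burst by ordering less afterwards. A *pulse* is a signed measure on $[0,\infty)$, to be added to the ordering intensity.

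**Threshold Pulse (TP) policy.** The parameters are an order size $q$, a base rate $\lambda_0$, thresholds $b_1>\dots>b_M>0$, rest times $T_i$ and pulses $\chi_i$. Start with $Y(0)=b_1+1$.

1. Stage $i$ *fires* at time $t$ if $Y(t)\le b_i$ and it has not fired during $(t-T_i,t)$. Its firing times are denoted $t_{ij}$.
2. Orders of size $q$ are placed at Poisson times with intensity measure
$$u(dt)=\lambda_0\,dt+\sum_{i,j}\chi_i(dt-t_{ij}).$$
An atom of mass $v$ produces $\mathrm{Poi}(v)$ simultaneous orders. The initial outstanding orders come from the base stream, run over negative times.

Our pulses will always keep $u\ge0$.

### 3.3. Discussion of the key difference from existing policies

This subsection is informal. Suppose that $F(t)\approx t^\alpha$ near zero, and that a certain depth of shortage is reached at rate $\pi$. A burst of $v$ orders costs about $v^2$ to hold, so $v\approx\pi^{-1/2}$ is affordable. Its first delivery comes after a time of about $v^{-1/\alpha}$. The next depth is reached only if a demand comes first, which happens at rate about $\pi^{1+1/(2\alpha)}$.

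Each unit of safety stock therefore raises the stockout probability to a fixed power. The pipeline needed for this grows doubly exponentially with the depth of the shortage. Under CBS and GBS, its target grows linearly.

Now suppose that $n$ orders are placed per unit time. Over a short horizon $\tau$, the number of deliveries fluctuates by about $\sqrt{n\tau}$. Stopping all orders removes only about $n\tau^{\alpha+1}$ deliveries. The two quantities balance at $n^{\alpha/(2\alpha+1)}$ deliveries, each of $r/n$ units. Trading this inventory against the ordering cost $Kn$ gives the other terms of Theorem 3.

### 3.4. Main results

Let $Q(u)=\inf\{t:F(t)\ge u\}$. For $x,X\ge e$, define
$$\ell(x)=\log^+\frac1{rQ(e^{-x/2})},\qquad g(x)=\log x+\ell(x),\qquad \mathcal I(X)=\int_e^X\frac{dx}{g(x)} .$$
The functions $\ell$ and $g$ are nondecreasing.

**Theorem 1.** *Fix $F$, $r$ and $K$, and let $\theta\to\infty$.*

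*(i) For every $F$ and every $\eta>0$,*
$$(1-o(1))\,\mathcal I(\log\theta)\le\mathcal C^*\le(1+\eta)\,\mathcal I(\log\theta)+O(\log\log\theta).$$

*(ii) If $F(t)=o(t^k)$ as $t\downarrow0$ for every $k$, then $\mathcal C^*\sim\mathcal I(\log\theta)$.*

*(iii) If $F(t)=t^{\alpha+o(1)}$ as $t\downarrow0$, where $0<\alpha<\infty$, then*
$$\mathcal C^*\sim\frac{\log\log\theta}{\log\big(1+\frac1{2\alpha}\big)} .$$

*EB policies attain the upper bounds.*

Under CBS, the stationary number of outstanding orders is $\mathrm{Poi}(r\mathbb EL)$. Since $\log\mathbb P\{\mathrm{Poi}(r\mathbb EL)\ge k\}\sim-k\log k$, the best CBS cost is asymptotic to $\log\theta/\log\log\theta$. The optimal costs are as follows.

| Lead time | Asymptotic optimal cost |
|---|---|
| Bounded away from zero | $\log\theta/\log\log\theta$ |
| Inverse Gaussian | $\frac12\log\theta/\log\log\theta$ |
| Lognormal, $\mathrm{Var}(\log L)=\sigma^2$ | $(2/\sigma)\sqrt{\log\theta}$ |
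| Gamma or Weibull with shape $\alpha$ | $\log\log\theta/\log(1+\frac1{2\alpha})$ |
| Exponential, uniform on $[0,a]$, Pareto on $[0,\infty)$ | $\log\log\theta/\log(3/2)$ |

In the first three rows, $\ell(x)$ is respectively bounded, asymptotic to $\log x$, and asymptotic to $\sigma\sqrt x$.

**Corollary 2.** *The best CBS cost is asymptotic to $\mathcal C^*$ as $\theta\to\infty$ if and only if, for every $k$, we have $F(t)\le\exp(-t^{-k})$ for all sufficiently small $t$.*

*Proof.* The condition is equivalent to $\ell(x)=o(\log x)$. If it holds, then $\mathcal I(X)\sim X/\log X$, and Theorem 1(i) applies.

Otherwise, for some $\epsilon>0$, there are arbitrarily large $x$ with $\ell(x)\ge2\epsilon\log x$. By monotonicity, $g(u)\ge(1+\epsilon)\log u$ on $[x,x^2]$. Along $\log\theta=x^2$, Theorem 1(i) then shows that the ratio of $\mathcal C^*$ to the CBS cost has upper limit at most $1/(1+\epsilon)$. ∎

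Call $F$ *smooth of order* $m\ge1$ if it has a density $f\in C^{m+1}[0,\infty)$ such that $f,f',\dots,f^{(m+1)}$ are integrable, $f^{(j)}(0)=0$ for $j<m-1$, and $f^{(m-1)}(0)>0$. Then $f$ is bounded, and $F(t)/\min(t,1)^m$ lies between two positive constants. Every phase-type distribution without an atom at zero is smooth of some order. Put
$$p=\begin{cases}m/(2m+1)&\text{if $\hat f$ has no zero with }\operatorname{Re}s\ge0,\\ 1/2&\text{if $\hat f$ has a zero with }\operatorname{Re}s>0.\end{cases}$$
This leaves out only the case in which the rightmost zeros lie on the imaginary axis.

**Theorem 3.** *Let $F$ be smooth and fall under one of these two cases. There are constants $c,C>0$, depending only on $F$, such that $c\Psi\le\mathcal C^*\le C\Psi$ for all $r\ge1$, $\theta\ge1$ and $K\ge0$, where*
$$\Psi=r^p+K^{\frac{1-p}{2-p}}\,r^{\frac1{2-p}}+\sqrt{Kr}+\log\log(\theta+e).$$
*A TP policy attains the upper bound.*

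*Remark (examples).* Every nonincreasing density that is smooth of order 1 has $p=1/3$. Indeed, $s\hat f(s)=f(0)+\widehat{f'}(s)$, and $|\widehat{f'}(s)|<f(0)$ for $s\neq0$ with $\operatorname{Re}s\ge0$. This covers exponential, hyperexponential and Pareto lead times. Erlang-$m$ lead times have $p=m/(2m+1)$. The mixture with $\hat f(s)=0.1(1+s)^{-1}+0.9(1+s)^{-4}$ has $p=1/2$, because $\hat f$ vanishes at $9^{1/3}e^{i\pi/3}-1$.

*Remark (service).* The penalty may be as large as $\exp\exp(r^p)$ without changing the order of the optimal cost. Under CBS, it multiplies the cost by a factor of order $\sqrt{\log\theta}$ when $2\le\theta\le e^r$.

*Remark (questions of Stolyar and Wang).* For fixed $K>0$ and $\theta$, the optimal cost is of order $r^{1/(2-p)}$. Their concluding section asks whether $o(r^{2/3})$ is possible. In our class it is possible exactly when $p<1/2$. For $K=0$, the Erlang example refutes their conjecture that a zero hazard rate at the origin rules out cost $o(\sqrt r)$. The mixture shows that a positive hazard rate does not guarantee it.

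## 4. Proof of Theorem 1

Section 4.1 records flow balance. Sections 4.2 and 4.3 show that a cheap policy rarely orders much, and therefore cannot withstand a suitable surge of demand. Section 4.4 analyzes EB, and Section 4.5 combines the bounds. From Section 4.2 on, we choose the time unit so that $r=1$. This does not change $\ell$ or the holding and backlog costs.

### 4.1. Flow balance

**Lemma 4.** *If $\langle Y^+\rangle<\infty$, then $\mathbb EY^+(T)=o(T)$ and $\mathbb E\mathcal S(T)\le rT+o(T)$. Moreover, the number of units delivered in $(t,t+\tau]$ by orders with lead time in a set $E$ has average at most $r\tau\,\mathbb P\{L\in E\}$.*

*Proof.* We have $\mathbb EY^+(T)\le\mathbb EY^+(T+s)+rs$. Averaging over $s\in[0,\sqrt T]$ gives $\mathbb EY^+(T)=O(\sqrt T)$. Hence the expected number of units delivered by time $T$ is at most $rT+O(\sqrt T)$.

A lead time is independent of the time and size of its order. So the expected number of units delivered by time $T+\sqrt T$ is at least $F(\sqrt T)\,\mathbb E\mathcal S(T)$, which gives the second claim. The last claim follows from the same independence, because each delivery is counted for a set of times $t$ of length at most $\tau$. ∎

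### 4.2. Large bursts are rare

Fix a policy with $\mathcal C<\infty$, and put $J=\lceil\mathcal C\rceil+2$. Choose $\mu\ge1$ with $F(\mu)\ge1/2$. Constants in this subsection and the next are absolute. Let $N_t$ be the number of orders placed in $(t,t+1]$.

**Lemma 5.** *For all $v\ge1$, we have $\langle\mathbb I\{Y(t)\ge0,\ N_t\ge v\}\rangle\le C\mu^2J/v^2$.*

*Proof.* We may assume $v\ge60\mu$. Put $k=\lfloor v/12\rfloor\ge4\mu$. View each delivery as a succession of unit up-steps of $Y$, and call a step *high* if it lands at level $k$ or above.

The number of high steps by time $T$ is at most $Y^+(T)$ plus the number of demands that find $Y\ge k$. By Lemma 4, high steps have rate at most $\langle\mathbb I\{Y\ge k\}\rangle\le J/k$.

Attach independent lead times in advance to the successive orders placed after $t$. Except with probability $2e^{-ck}$, at least $3k$ of the first $12k$ of these lead times are at most $\mu$, and at most $k$ demands occur in $(t,t+1+\mu]$. If also $Y(t)\ge0$ and $N_t\ge12k$, this interval contains at least $3k$ up-steps. The $j$th of them lands at level at least $j-k$, so at least $k$ are high. The average in question is therefore at most $(1+\mu)J/k^2+2e^{-ck}$. ∎

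### 4.3. A demand surge

**Proposition 6.** *There is an absolute constant $C_0$ such that the sequence*
$$x_0=C_0\log(\mu J),\qquad x_{j+1}=x_j+\log(C_0J)+\ell(x_j)$$
*satisfies $x_{J+1}\ge\log\theta$.*

*Proof.* Put
$$s_j=e^{-\ell(x_j)},\qquad\delta_j=\frac{s_j}{C_0J},\qquad\Lambda_j=\prod_{i<j}\delta_i^{-1}=e^{x_j-x_0},\qquad v_j=\Big\lfloor\frac{e^{x_j/2}}{20J^2}\Big\rfloor .$$
The $s_j$ are nonincreasing and at most 1. Since $s_j\le Q(e^{-x_j/2})$, we have $\mathbb P\{L<s_j\}\le e^{-x_j/2}$.

Fix $t$. Let $\sigma_0=t$, and let $\sigma_j$ be the time of the $j$th demand after $t$. Define a measure $\tilde{\mathbb P}$ by changing only the demand: for $0\le j\le J$, let $\sigma_{j+1}-\sigma_j=\delta_jE_j$, where the $E_j$ are independent standard exponential variables. The new intensity $1/\delta_j$ is at least 1. So at any stopping time by which at most $j\le J+1$ of these demands have occurred,
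$$d\tilde{\mathbb P}/d\mathbb P\le\Lambda_j .\tag{1}$$

Let $A_t$ be the number of units delivered in $(t,t+1]$ by orders outstanding at $t$. Consider four events:

- $G_1$: $Y(t)\ge0$ and $Y(t)+A_t<J$.
- $G_2$: $\sum_{j=0}^JE_j<C_0J$.
- $G_3$: for each $j\le J$, fewer than $v_j$ orders are placed in $(t,\sigma_{j+1})$.
- $G_4$: for each $j\le J$, the first $v_j$ lead times attached to orders placed after $t$ are at least $s_j$.

On $G_2$ we have $\sigma_{J+1}-\sigma_j<s_j$ for every $j\le J$. In particular $\sigma_{J+1}<t+1$. On $G_2\cap G_3\cap G_4$, no order placed after $t$ is delivered by time $\sigma_{J+1}$. So the four events together imply
$$H_t=\{\sigma_{J+1}\le t+1,\ Y(\sigma_{J+1}-)<0\}.$$

We now bound the probabilities of failure under $\tilde{\mathbb P}$, averaged over $t$.

The event $G_1$ has the same probability under both measures. By Lemma 4 and Markov's inequality, its complement has average probability at most
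$$\frac{\mathcal C}\theta+\frac{\mathcal C+1}J\le\frac J\theta+1-\frac1J .$$
For large $C_0$, Chebyshev's inequality gives $\tilde{\mathbb P}(G_2^c)\le1/(10J)$. A union bound gives $\tilde{\mathbb P}(G_4^c)\le(J+1)/(20J^2)\le1/(10J)$.

On $G_1\cap G_2\cap G_3^c$ we have $Y(t)\ge0$, and for some $j$ the $v_j$th order is placed before $\min(\sigma_{j+1},t+1)$. Apply (1) at the time of that order, and then Lemma 5. The average probability of this event is at most
$$\sum_{j=0}^J\Lambda_j\frac{C\mu^2J}{v_j^2}\le C\mu^2J^6e^{-x_0}\le\frac1{10J},$$
again for large $C_0$.

Finally, on $H_t$ some demand in $(t,t+1]$ finds $Y<0$. By (1),
$$\tilde{\mathbb P}(H_t)\le\Lambda_{J+1}\int_t^{t+1}\mathbb P\{Y(u)<0\}\,du,$$
and the average of the right side is at most $\Lambda_{J+1}J/\theta$. Adding all these bounds,
$$1\le1-\frac7{10J}+\frac{(1+\Lambda_{J+1})J}\theta .$$
Hence $\theta\le3J^2\Lambda_{J+1}\le e^{x_{J+1}}$. ∎

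### 4.4. The cost of the EB policy

**Proposition 7.** *Fix numbers $e\le x_1<x_2<\cdots$ tending to infinity, and positive integers $d_i$. Put $s_i=Q(e^{-x_i/2})$ and suppose that*
$$\mathbb P\{\mathrm{Poi}(s_i)\ge d_i\}\le e^{x_i-x_{i+1}}\quad\text{for all }i.\tag{2}$$
*Let $X=\log\theta$, and let $M$ be the least index with $x_{M+1}\ge X+x_1$. Suppose that $b=\sum_{i\le M}d_i\le X$ for all large $X$. Then EB with $v_i=\lceil24Xe^{x_i/2}\rceil$ and a suitable $S$ has cost at most $b+o(\log X)$.*

*Proof.* Attach a lead time to every demand, to be used if that demand causes a regular order. Let $\Pi(t)$ count the attached lead times that have not yet expired. It is stochastically dominated by $\Pi_\infty=\mathrm{Poi}(\mathbb EL)$, and $Z^{\rm reg}\le\Pi$.

Put $H=Y+Z^{\rm reg}-S\ge0$. This process rises by one at an emergency delivery. When positive, it falls by one at a demand. We have
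$$S-\Pi\le Y\le S+H .$$
Take $S=b+j_0$, where $j_0$ is the least positive integer with
$$\mathbb E\big[(\Pi_\infty+1)\,\mathbb I\{\Pi_\infty+1\ge j_0\}\big]\le X^{-5}.$$
Then $j_0=O(\log X/\log\log X)$. A demand that starts an episode finds $\Pi+1\ge j_0$, so episodes have rate $\nu\le X^{-5}$.

The stages of an episode depend only on the demands after its start. By (2), stage $i$ is reached with probability at most $e^{x_1-x_i}$. All $M$ stages are completed with probability at most $e^{-X}$. The number $V$ of emergency orders in an episode is independent of the past. Since $M\le b\le X$,
$$\mathbb EV^2\le M\sum_{i\le M}e^{x_1-x_i}v_i^2=O(X^4).$$

*Backlog.* Call an episode *bad* if it ends with $Y\le b$. Each burst contains at least $12X$ orders with lead time at most $s_i$, except with probability $e^{-3X}$, by the Chernoff bound.

Suppose that an episode's starting demand finds $\Pi\le X-1$, that all its bursts have this property, and that it ends because a time limit elapses. Then it ends with $Y\ge-X-b+12X>b$. Bad episodes therefore have rate at most
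$$\mathbb P\{\Pi_\infty>X-1\}+\nu\big(e^{-X}+Me^{-3X}\big)=O(X^{-5}e^{-X}).$$

An episode that does not follow a bad one starts at $Y=b$. It contains at most $b$ further demands, so it keeps $Y\ge0$. Every demand that finds $Y<0$ starts or belongs to an episode, and that episode must follow a bad one. Hence $\langle\mathbb I\{Y<0\}\rangle=O(X^{-4}e^{-X})$. Since $Y^-\le\Pi$,
$$\langle Y^-\rangle\le X\langle\mathbb I\{Y<0\}\rangle+\mathbb E[\Pi_\infty\mathbb I\{\Pi_\infty>X\}]=o(1/\theta).$$

*Holding.* Let $W=H+Z^{\rm em}$, which is unchanged by deliveries. Each demand lowers $W^2$ by at least $H$. The bursts of an episode raise $W^2$ by at most $2W_0V+V^2$ in total, where $W_0$ is the value just before the first burst.

At that moment $Y<S$, so $W_0\le Z^{\rm reg}+Z^{\rm em}$. This is at most the value of $\Pi+1+Z^{\rm em}$ found by the starting demand. Also $\langle Z^{\rm em}\rangle\le\nu\,\mathbb EV\,\mathbb EL$. Since $W^2\ge0$, the decreases cannot outpace the increases, and
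$$\langle H\rangle\le\nu\,\mathbb EV^2+2\,\mathbb EV\big(X^{-5}+\nu\,\mathbb EV\,\mathbb EL\big)=O(1/X).$$

By Lemma 4, orders have rate at most 1. The total cost is therefore at most $b+j_0+O(1)$. ∎

### 4.5. Conclusion of the proof of Theorem 1

*Lower bounds.* By Proposition 6, $J\to\infty$ as $\theta\to\infty$, uniformly over policies. In that proposition $x_j\ge\max(e,j)$. Since $g$ is nondecreasing,
$$\mathcal I(x_{j+1})-\mathcal I(x_j)\le\frac{\log(C_0J)+\ell(x_j)}{\log x_j+\ell(x_j)}\le\max\Big\{1,\frac{\log(C_0J)}{\log x_j}\Big\}.$$
The right side is $1+o(1)$ for $j\ge J/\log^2J$. The remaining terms and $\mathcal I(x_0)$ sum to $o(J)$. Hence $\mathcal I(\log\theta)\le(1+o(1))J$, which is the lower bound in (i).

In case (iii), $\ell(x)\sim x/(2\alpha)$. For each $\epsilon>0$, the recursion then gives
$$\log\theta\le x_{J+1}=O\big((1+\tfrac1{2\alpha}+\epsilon)^J\log J\big).$$
This is the lower bound in (iii).

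*Upper bounds.* Fix $\eta\in(0,1)$ and take
$$x_{i+1}=(1+\eta)x_i,\qquad d_i=\Big\lceil\frac{(1+\eta)\eta x_i}{g(x_i)}\Big\rceil .$$
We have $\mathbb P\{\mathrm{Poi}(s)\ge d\}\le(es/d)^d$. If $x_1$ is large enough, then
$$\log\frac{d_i}{es_i}\ge g(x_i)-\log g(x_i)-O(1)\ge\frac{g(x_i)}{1+\eta},$$
so (2) holds. Moreover,
$$\frac{\eta x_i}{g(x_i)}\le(1+\eta)\int_{x_i/(1+\eta)}^{x_i}\frac{dx}{g(x)} .$$
Since $M=O(\log X)$ and $x_M<X+x_1$, we obtain $b\le(1+\eta)^2\mathcal I(X)+O(\log X)$. This is at most $X$ for large $X$, because $\mathcal I(X)=O(X/\log X)$. As $\eta$ is arbitrary, Proposition 7 proves (i).

In case (ii), $\ell(x)=o(x)$. Thus $\log X=o(\mathcal I(X))$, and (ii) follows from (i).

In case (iii), take $d_i=1$ and $x_{i+1}=(1+\frac1{2\alpha}-\epsilon)x_i$ for a small $\epsilon>0$. For large $x_1$, condition (2) follows from $\mathbb P\{\mathrm{Poi}(s_i)\ge1\}\le s_i=e^{-\ell(x_i)}$. Now
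$$b=M=\frac{\log X}{\log(1+\frac1{2\alpha}-\epsilon)}+O(1).$$
Apply Proposition 7 and let $\epsilon\downarrow0$. ∎

## 5. Proof of Theorem 3

We return to the original time unit. Constants in this section depend only on $F$. Define the decreasing function
$$y(n)=\max\{r/n,\ rn^{p-1}\}.$$
Section 5.1 shows that a policy placing $n$ orders per unit time has inventory cost at least $cy(n)$. Sections 5.2–5.4 construct a TP policy that matches this bound, at an additional cost of order $\log\log\theta$.

### 5.1. A lower bound in terms of the order rate

**Lemma 8.** *If orders have rate at most $n$, where $0<n\le r$, then $\bar Y:=\langle|Y|\rangle\ge c\,y(n)$.*

*Proof.* Assume $\bar Y<\infty$. For $\tau>0$, let $D$ be the demand in the window $(t,t+\tau]$, and put $B=1+r\tau$. Since $(x-B)^+\le x^2/(4B)$,
$$\mathbb E\min(D,B)\ge\tfrac34r\tau .\tag{3}$$
The number of deliveries in the window has average at most $n\tau$.

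Suppose first that $n\le1/4$, and take $\tau=1/(4n)$. If the window contains no delivery, then $D\le|Y(t)|+|Y(t+\tau)|$. So (3) gives
$$\tfrac34r\tau\le2\bar Y+Bn\tau\le2\bar Y+\tfrac12r\tau,$$
and $\bar Y\ge r/(32n)$. The range $1/4<n<1$ follows from the case $n=1$. From now on let $n\ge1$.

*Step 1: deliveries must match demand.* Choose $a_0$ with $F(a_0)=7/8$. Choose $\tau_0\le1$ with $F(\tau_0)\le1/8$ and $\tau_0\|f\|_\infty\le1/32$, and let $\tau\le\tau_0$. An outstanding order of age at most $a_0$ then has residual lead time above $2\tau$ with probability at least $1/2$.

Let $\mathcal A$ be the set of orders that are outstanding at $t$, have age at most $a_0$, and are delivered in the window. Let $A$ be their total size, and put $U_t=A/\sqrt{|\mathcal A|}$, with $0/0=0$. The other deliveries in the window have lead time at most $\tau$ or above $a_0$. By Lemma 4, their total size $A'$ has average at most $r\tau/4$.

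Put $\bar N=8(1+n\tau)$. We have $D\le A+A'+|Y(t)|+|Y(t+\tau)|$ and
$$\min(A,B)\le\sqrt{\bar N}\,U_t+B|\mathcal A|/\bar N .$$
Since $n\le r$, the last term has average at most $r\tau/8$. So (3) gives
$$\tfrac38r\tau\le2\bar Y+\sqrt{\bar N}\,\langle U\rangle .\tag{4}$$

*Step 2: deliveries are noisy.* Let $q_i$ and $R_i$ be the sizes and residual lead times of all orders outstanding at $t$. Let $\varphi$ be a bounded complex function such that $|\varphi(u)-\varphi(v)|\ge\delta$ whenever $u\le\tau$ and $v>2\tau$. Put
$$\Xi_t=\Xi^0+\sum_iq_i\varphi(R_i),$$
where $\Xi^0$ depends only on the history up to $t$ and on future demand.

Take conditionally independent copies $\tilde R_i$, and put $\Delta_i=\varphi(R_i)-\varphi(\tilde R_i)$. Given the history, the $\Delta_i$ are independent and symmetric. The inequalities of Khintchine and Cauchy–Schwarz give
$$2\,\mathbb E|\Xi_t|\ge\mathbb E\Big|\sum_iq_i\Delta_i\Big|\ge c\,\mathbb E\Big(\sum_iq_i^2|\Delta_i|^2\Big)^{1/2}\ge c\,\mathbb E\frac{\sum_{i\in\mathcal A}q_i|\Delta_i|}{\sqrt{|\mathcal A|}}\ge\frac{c\delta}2\,\mathbb EU_t .\tag{5}$$
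The last inequality averages over the $\tilde R_i$.

*Step 3: the case $p<1/2$.* Take $\varphi=\mathbb I_{(0,\tau]}$ and $\Xi^0=Y(t)-D$. Then $Y(t+\tau)-\Xi_t$ is the quantity both ordered and delivered in the window. By Lemma 4, $\langle|\Xi|\rangle\le\bar Y+r\tau F(\tau)$.

Choose $\tau=\epsilon n^{-1/(2m+1)}$ with $\epsilon\le\tau_0$. Then $\sqrt{\bar N}\le4n^p$ and $n^pF(\tau)\le C\epsilon^m$. By (4) and (5),
$$\tfrac38r\tau\le Cn^p\bar Y+C\epsilon^mr\tau .$$
A small fixed $\epsilon$ gives $\bar Y\ge crn^{p-1}$.

*Step 4: the case $p=1/2$.* Let $\hat f(z)=0$ with $\operatorname{Re}z>0$. Take $\tau=\tau_0$ and $\varphi(u)=e^{-zu}$. Let $\Xi^0=Y(t)-\sum_ke^{-z(\sigma_k-t)}$, where the $\sigma_k$ are the demand times after $t$. Then
$$z\int_0^\infty e^{-zu}Y(t+u)\,du=\Xi_t+\sum_jq_j'\,e^{-z(t_j-t)}e^{-zL_j},$$
where $q'_j,t_j,L_j$ are the sizes, times and lead times of the orders placed after $t$.

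The last sum is absolutely integrable by Lemma 4. Each $L_j$ is independent of $(q_j',t_j,\Xi_t)$, and $\mathbb Ee^{-zL}=0$. So the sum has conditional mean zero given $\Xi_t$. Jensen's inequality gives $\langle|\Xi|\rangle\le|z|\bar Y/\operatorname{Re}z$. Now (4) and (5) give $r\tau_0\le C\sqrt n\,\bar Y$, as required. ∎

### 5.2. Construction of the pulses

Fix an integer $q\ge1$, and define
$$n=\frac rq,\qquad a=2\max(1,n)^p,\qquad w=\frac na,\qquad\tau=\frac{a^2}n,\qquad y=qa=2y(n).$$
The base rate is $\lambda_0=n-w\ge n/2$. Note that $w\tau=a$. For each stage $i$, put
$$\gamma_i=2^{2^{i-1}},\qquad s_i=\frac{\tau(1+\gamma_i/a)}{\gamma_i^2}.$$
Then $\gamma_i\ge2^i$ and $\tau\gamma_i^{-2}\le s_i\le\tau$. The *response* of a pulse $\chi$ is the function $f*\chi$.

**Lemma 9.** *There is an integer $k\ge1$, depending only on $m$, with the following property. For each $i$ there are $T_i\ge\tau$ and a pulse $\chi_i$ with response $V_i\ge0$ such that:*

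*(a) $V_i\ge3\gamma_iw$ on $[s_i,s_i+T_i]$;*

*(b) $\psi_i:=\int_0^\infty V_i(t)(1+t/\tau)\,dt\le C\gamma_i^ka$;*

*(c) any sum of translates of $\chi_i$, spaced at least $T_i$ apart, consists of nonnegative atoms and a density bounded below by $-2^{-i}n/2$, and its response is bounded.*

*Proof.* Put $T_i=C_1\gamma_i^{2m}\tau$, where $C_1\ge1$ is chosen below.

*Case 1: $p<1/2$ and $T_i\le1$.* We first invert convolution with $f$. Let $f_0=f^{(m-1)}(0)$ and $\rho=(1+\frac d{dt})^mf$. Then $\rho$ and $\rho'$ are integrable, and
$$(1+s)^m\hat f(s)=f_0+\hat\rho(s).$$

The Paley–Wiener theorem (Gripenberg et al. 1990, Chapter 2) states that if $\rho\in L^1[0,\infty)$, $f_0\ne0$, and $f_0+\hat\rho$ has no zero in $\operatorname{Re}s\ge0$, then $1/(f_0+\hat\rho)=1/f_0+\hat\kappa_0$ for some $\kappa_0\in L^1[0,\infty)$. The identity $f_0\kappa_0+\rho/f_0+\rho*\kappa_0=0$ shows that $\kappa_0$ is absolutely continuous with an integrable derivative. So there are $c_0\in\mathbb R$ and $\kappa\in L^1$ with
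$$1/\hat f(s)=(1+s)^{m-1}\big(s/f_0+c_0+\hat\kappa(s)\big).\tag{6}$$

Fix a smooth function $\omega$ with values in $[0,1]$, equal to 1 on $[0,2]$ and to 0 on $[3,\infty)$. Define
$$V_i(t)=v\,t^{m-1}\omega(t/T_i),\qquad v=3\gamma_iw\,s_i^{1-m}.$$
Property (a) is immediate. Property (b) holds because $V_i\le3\gamma_iw(3T_i/s_i)^{m-1}$ and $V_i$ is supported on $[0,3T_i]$.

Let $R=(1+\frac d{dt})^{m-1}V_i$. Then $R(0)>0$. Since $T_i\le1$, we have $|R|\le Cv$ and $|R'|\le Cv/T_i$, with $C$ independent of $C_1$. By (6), the pulse
$$\chi_i=\frac{R(0)}{f_0}\,\delta_0+\Big(\frac{R'}{f_0}+c_0R+\kappa*R\Big)dt$$
has response $V_i$, where $\delta_0$ is the unit atom at zero.

In a sum as in (c), at most four translates of $R$ overlap. So the density of the sum has absolute value at most $C_2v/T_i$, with $C_2$ independent of $C_1$. Since $w/(n\tau^m)=n^m/a^{2m+1}\le1$,
$$v\le3\gamma_i^{2m-1}w\tau^{1-m}\le3\gamma_i^{2m-1}n\tau .$$
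Taking $C_1\ge6C_2$ gives $C_2v/T_i\le n/(2\gamma_i)$, which proves (c).

*Case 2: $p=1/2$ or $T_i>1$.* If $p=1/2$, then $\tau\ge4$. So in either situation $\tau\ge c\gamma_i^{-2m}$, and therefore $F(s_i)\ge c\gamma_i^{-m(2m+2)}$.

Let $\chi_i$ have constant density $v=3\gamma_iw/F(s_i)$ on $[0,s_i+T_i]$. Its response equals $vF(t)$ on that interval, which gives (a). Property (c) is clear. For (b), use
$$\psi_i\le2vT_i\big(1+(2T_i+\mathbb EL)/\tau\big).$$
Each of $v/w$, $T_i/\tau$ and $1/\tau$ is at most a constant times a fixed power of $\gamma_i$. ∎

By (c), the ordering intensity $u$ is nonnegative. To complete the policy, let $M$ be the least index with $\gamma_M\ge\theta$, and put
$$d_i=\Big\lceil\frac{(4k+6)\log\gamma_i}{\log(1+\gamma_i/y)}\Big\rceil,\qquad b_i=d_i+\dots+d_M .$$
If $\gamma_i\ge y^2$, then $d_i\le C$. Otherwise $\log(1+\gamma_i/y)\ge\sqrt{\gamma_i}/(2y)$, so $d_i\le1+Cy\gamma_i^{-1/2}\log\gamma_i$. Hence
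$$b_1\le C(y+M)\le C\big(y+\log\log(\theta+e)\big).\tag{7}$$

### 5.3. The lower tail of the net inventory

We work with the filtration generated by demand times and delivery times alone, which determines all firings. In this filtration, deliveries have the bounded intensity
$$\lambda(t)=n-w+\sum_{t_{ij}<t}V_i(t-t_{ij}).\tag{8}$$

To see this, consider the pairs (order time $s$, delivery time $t'$) of the orders outstanding at $t$. Given the observations, they form a Poisson process with mean measure $u(ds)f(t'-s)\,dt'$ on $\{s\le t<t'\}$. This holds at time zero, and it persists from each demand or delivery to the next. Indeed, between those events $u$ evolves deterministically, and Poisson points with later delivery times are independent of those already observed. Integrating over $s$ gives (8).

**Lemma 10.** *For all $i\le M$, $t\ge0$ and $d\ge0$,*
$$\mathbb P\Big\{\min_{[t,t+s_i]}Y\le b_i-d\Big\}\le C(1+\gamma_i/y)^{-d}.$$

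*Proof.* Drop the index $i$. Put $z=\gamma/y$ and $\xi=qz=\gamma/a$. Note that $rz=n\xi$ and $n\xi^2/(1+\xi)=1/s$. The process
$$(1+z)^{-Y(t)}\exp\Big(-\int_0^t\Gamma\Big),\qquad\Gamma=rz-\lambda\big(1-(1+z)^{-q}\big),$$
is a martingale. Since $(1+z)^q\ge1+\xi$, we have $\Gamma\le n\xi-\lambda\xi/(1+\xi)$.

At all times $\lambda\ge n-w\ge n(1-\xi)$, so $\Gamma\le2/s$. Now suppose that $Y(t'-s)\le b$. Then this stage has fired at some time in $(t'-s-T,\,t'-s]$. By Lemma 9(a), $\lambda(t')\ge n(1+2\xi)$, so $\Gamma(t')\le-1/s$.

Let $I_j=[t-js,\,t-(j-1)s]\cap[0,\infty)$ for $j\ge1$. Since $Y(0)>b$, there is a least $j$ such that $Y>b$ somewhere in $I_j$.

Fix $j$. Let $\sigma$ be the first time in $I_j$ with $Y>b$, and let $\sigma'$ be the first time in $[t,t+s]$ with $Y\le b-d$. Both are stopping times, infinite if no such time exists.

Consider the event that the least index is $j$ and $\sigma'<\infty$. If $j>2$, then $\Gamma\le-1/s$ on $[t-(j-2)s,\,t]$. The rest of $[\sigma,\sigma']$ has length at most $3s$. So for every $j$, we have $\int_\sigma^{\sigma'}\Gamma\le8-j$ on this event. By optional stopping, the event has probability at most $e^{8-j}(1+z)^{-d}$. Summing over $j$ completes the proof. ∎

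Apply Lemma 10 with $i=M$ and sum over $d>d_M=b_M$. This gives
$$\mathbb EY^-(t)\le C\gamma_M^{-4k-6}\,y/\gamma_M\le Cy/\theta .\tag{9}$$

Let $\nu_i$ be the rate of firings of stage $i$. Clearly $\nu_1\le1/\tau$. Stage $i+1$ fires at most once in a half-open interval of length $s_i$, and only when $Y\le b_i-d_i$. Lemma 10 therefore gives $\nu_{i+1}\le C\gamma_i^{-4k-6}/s_i$. Using $s_i\ge\tau\gamma_i^{-2}$ and $\gamma_{i+1}=\gamma_i^2$, we obtain
$$\nu_i\le C\gamma_i^{-2k-2}/\tau\quad\text{for all }i\le M.\tag{10}$$

### 5.4. The holding cost

**Lemma 11.** *We have $\langle(Y-b_1)^+\rangle\le Cy$.*

*Proof.* Define
$$G_i(t)=\int_t^\infty V_i,\qquad W(t)=\sum_{t_{ij}\le t}G_i(t-t_{ij}),\qquad P=\frac{Y-b_1}q+W .$$
Thus $W\ge0$ is the number of deliveries still expected from past pulses.

Between firings, $W'=-(\lambda-n+w)$ by (8). So $P$ has drift exactly $-w$. It jumps by $1$ at rate $\lambda$ and by $-1/q$ at rate $r$. Since $((x+h)^+)^2\le(x^+)^2+2x^+h+h^2$, the drift of $(P^+)^2$ is at most $-2wP^++\lambda+n$.

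At a firing of stage $i$ we have $Y\le b_1$. So $(P^+)^2$ increases by at most $2WG_i(0)+G_i(0)^2$, where $W$ is the value before the firing. Simultaneous firings are processed one at a time. Expanding $W$, these increases consist of:

- a term $G_i(0)^2$ for each firing of stage $i$;
- a term $2G_i(0)G_j(t)$ for each pair in which a firing of stage $i$ follows a firing of stage $j$ after time $t$.

Each $G_i$ is nonincreasing. Its sum over nonnegative points spaced at least $\tau$ apart is therefore at most $G_i(0)+\tau^{-1}\int G_i=\psi_i$. Charge each pair to its member of higher stage, breaking ties arbitrarily. A firing of stage $i$ is then charged at most
$$5\psi_i\sum_{j\le i}\psi_j\le Ci\gamma_i^{2k}a^2 .$$
By (10), the total charge per unit time is at most $Ca^2/\tau=Cn$. Also $\langle\lambda\rangle\le n+\sum_i\nu_i\psi_i\le Cn$.

Since $(P^+)^2\ge0$, Dynkin's formula gives $2w\langle P^+\rangle\le Cn$. Hence
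$$\langle(Y-b_1)^+\rangle\le q\langle P^+\rangle\le Cqn/w=Cy .\qquad∎$$

### 5.5. Conclusion of the proof of Theorem 3

*Upper bound.* By Lemma 4, the TP policy places orders at rate at most $n=r/q$. Together with (7), (9) and Lemma 11, this gives
$$\mathcal C\le Kn+C\big(y(n)+\log\log(\theta+e)\big).$$
If $K=0$, take $q=1$, so that $y(n)=r^p$. Otherwise put
$$n^*=\max\{(r/K)^{1/2},\,(r/K)^{1/(2-p)}\},\qquad q=\lceil r/n^*\rceil .$$
Then $\min(r,n^*)/2\le n\le n^*$. Consequently $Kn\le\Psi$ and $y(n)\le2\max\{y(r),y(n^*)\}\le2\Psi$.

*Lower bound.* Take any policy of finite cost. By Lemma 4 its orders have rate at most $r$, so Lemma 8 gives $\mathcal C\ge cr^p$.

If $K>0$, apply Lemma 8 with $n=\min(r,\mathcal C/K)$. Since also $\mathcal C\ge Kn$, we obtain $\mathcal C\ge c(Kn+y(n))$. For every $n>0$,
$$Kn+\frac rn\ge\sqrt{Kr},\qquad Kn+rn^{p-1}\ge K^{\frac{1-p}{2-p}}r^{\frac1{2-p}} .$$

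It remains to obtain the term involving $\theta$. Since $f$ is bounded and $r\ge1$, we have $\ell(x)\le x/2+C$. In the time unit of Proposition 6, we may take $\mu\le Cr$. That proposition gives $\log\theta\le C(3/2)^J\log(rJ)$. Hence
$$\log\log(\theta+e)\le C(J+\log r)\le C\,\mathcal C,$$
where the last step uses $\mathcal C\ge cr^p$. ∎

## 6. Potential extensions of the main results

The questions in this section remain open.

**Sharper constants.** We have not optimized the constants in Theorem 3, and those given by the proof are large. Theorem 1 has exact constants, but convergence in it is slow. Tuning the policies for moderate parameters would require a numerical study.

**Other lead times.** Theorem 3 excludes nonsmooth densities, such as the uniform one, and transforms whose rightmost zeros are on the imaginary axis. Theorem 1(i) covers these distributions for fixed $r$. It does not determine the leading constant when $\log F(t)/\log t$ tends to zero or has no limit.

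**Lost sales.** Escalation also makes sense when unmet demand is lost. We expect a similar law there, but have not proved one.

## 7. Conclusion

Order crossing changes the price of service. When lead times can be short, rare and escalating bursts make stockouts doubly exponentially unlikely in the safety stock. Theorem 1 gives the exact leading cost, and its lower bound holds for every policy.

For the smooth lead times of Theorem 3, this effect persists at all demand rates and ordering costs. Up to a constant factor, the optimal cost is the sum of a term for demand volume, two terms for lot sizing, and a doubly logarithmic term for service. One family of threshold policies achieves it throughout.
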